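\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{propo}{Proposition}[subsection]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}
\title{Classification of virtual strings up to cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify virtual strings up to cobordism. In each cobordism class the strings of least rank are homotopic to one another, and any string of the class can be brought into their homotopy class by deleting arrows. We derive algorithms deciding sliceness and cobordism. We prove that the cobordism group of open strings is a free group of infinite rank and describe a basis. We also compare slice strings with ribbon strings.
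\end{abstract}
\maketitle

\centerline{\bf Contents}
\medskip

\noindent{\bf 1. Introduction}

\noindent{\bf 2. Generalities on strings and their models}

\noindent{\bf 3. Compressions}

\noindent{\bf 4. Cobordism classes of strings}

\noindent{\bf 5. Algorithms}

\noindent{\bf 6. The group of open strings}

\noindent{\bf 7. Slice strings versus ribbon strings}

\noindent{\bf 8. Questions}

\section{Introduction}

A generic closed curve on an oriented surface can be encoded by a circle carrying one arrow for each double point. Such a diagram is called a virtual string, and the number of arrows is its rank. If the circle is replaced by an interval, one speaks of an open string. V. Turaev \cite{Tu} studied two equivalence relations on strings. Homotopy comes from deformations of curves on surfaces. Cobordism comes from deformations of curves in 3-manifolds bounded by these surfaces. A string is slice if it is cobordant to the string without arrows. Turaev set the goal of classifying strings up to both relations, and he found obstructions to cobordism, namely the polynomial $u$ and the based matrix. The homotopy classification has since been obtained. In this paper we give the cobordism classification.

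We show that the strings of least rank in a cobordism class all lie in one homotopy class, and that every string of the cobordism class can be brought into this homotopy class by deleting some of its arrows (Theorem \ref{main}). This homotopy class is therefore a complete cobordism invariant. The theorem holds for closed strings, for open strings, and for strings with any number of components. The invariant is computable. It follows that cobordism of closed or open strings is decidable. We also show that sliceness is in NP (Theorem \ref{algo}).

The cobordism classes of open strings form a group $\OO$. Questions 6 and 7 of \cite{Tu} ask whether this group is commutative and what it is. We prove that $\OO$ is a free group of countably infinite rank, with a basis consisting of prime strings (Theorem \ref{free}). Consequently, the concordance group of long virtual knots has a free group of infinite rank as a retract.

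We also prove the analogue for strings of the slice--ribbon conjecture: a slice string can always be sliced without births of circles (Theorem \ref{nobirths}). On the other hand, Question 3 of \cite{Tu}, which asks whether slice strings are stably ribbon in the stronger sense of having a symmetry, has a negative answer (Theorem \ref{stably}). Our methods do not compute the slice genus of a non-slice string.

We now describe earlier work. J. S. Carter \cite{Ca} found the first non-slice curves, and cobordism of curves was defined by Carter, S. Kamada, and M. Saito \cite{CKS}. Further obstructions were given in \cite{Tu}, \cite{Tu2}, and by V. Manturov \cite{Ma1}. J. Chen \cite{Che} showed that the based matrix does not detect sliceness, and he determined which strings of rank $\leq 7$ are slice, with nine exceptions. M. Chrisman \cite{Chr} proved that the concordance group of long virtual knots is non-abelian, using invariants that depend on over- and undercrossings. The homotopy classification of closed strings rests on the work of J. Hass and P. Scott \cite{HS}, see \cite{Cah}, \cite{Fr}. To our knowledge, neither the decidability of sliceness nor the non-commutativity of $\OO$ was known.

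Our methods also have predecessors. The uniqueness of a minimal representative recalls G. Kuperberg's theorem on virtual links \cite{Ku}. The strategy of compressing a cobordism and then recognizing $I$-bundles was used for automorphisms of surfaces by F. Bonahon \cite{Bo}, and it was made algorithmic by A. Casson and D. Long \cite{CL}, see also \cite{AR}. We replace the characteristic submanifold theory used there by a count of intersections. Lemma \ref{short} is a quantitative form of the shortest loop argument of B. Maskit \cite{Mas} and W. Meeks and S.-T. Yau \cite{MY}. An algorithmic loop theorem in a \emph{given} 3-manifold is proved in \cite{CP}. The idea of deleting arrows by lifting a diagram to a covering appears in Manturov's work \cite{Ma2}.

\section{Generalities on strings and their models}

\subsection{Strings}
Set $I=[0,1]$. Surfaces and 3-manifolds are oriented and, apart from covering spaces, compact. They need not be connected. The genus $g(S)$ of a surface $S$ is the sum of the genera of its components.

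Fix a compact oriented 1-manifold $X$. A \emph{string with core} $X$ is a finite set of disjoint ordered pairs of distinct points of $\Int X$, considered up to isotopy of $X$. The pairs are the \emph{arrows}, and their number is the \emph{rank}. The string is \emph{closed} if $X=S^1$ and \emph{open} if $X=I$. A \emph{substring} is obtained by deleting some of the arrows, possibly none. \emph{Homotopy} of strings is generated by the three moves of \cite[Section 2.3]{Tu}. They correspond to adding a curl to a curve, pushing a branch across another branch, and pushing a branch across a double point.

\subsection{Models}\label{models}
A \emph{model} is a pair $(S,\omega)$, where $S$ is a surface and $\omega:(X,\partial X)\to (S,\partial S)$ is a map which meets every component of $S$ and induces a bijection $\partial X\to\pi_0(\partial S)$. Homotopies of $\omega$ are always fixed on $\partial X$. Two models $(S_0,\omega_0)$, $(S_1,\omega_1)$ are \emph{isomorphic} if there is an orientation-preserving homeomorphism $h:S_0\to S_1$ such that $h\omega_0$ is homotopic to $\omega_1$.

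Suppose that $\omega$ is a generic proper immersion. Each double point $\omega(a)=\omega(b)$ gives an arrow $(a,b)$, ordered so that the tangent vectors at $a,b$ form a positive basis. We say that the model \emph{realizes} the resulting string. Isomorphic generic models realize homotopic strings. Conversely, each homotopy move is induced by a homotopy of $\omega$ in a suitable realization, see the proof of \cite[Lemma 5.1.3]{Tu}.

A regular neighborhood $U$ of $\omega(X)\cup\partial S$ depends only on the string. Capping the circles of $\partial U-\partial S$ with discs, we obtain the \emph{canonical model} of the string. Among all realizations it has the least genus and the largest number of components. Its genus is the \emph{genus} of the string. In the canonical model all components of $S-\omega(X)$ are simply connected.

\subsection{Cobordisms}\label{cobs}
A \emph{cobordism} from $(S_0,\omega_0)$ to $(S_1,\omega_1)$ consists of a 3-manifold $M$ and a map $f:X\times I\to M$ with the following properties. The boundary of $M$ contains a closed surface $(-S_0)\cup V\cup S_1$, where $V=\partial S_0\times I$ is a union of annuli joining $\partial S_0$ to $\partial S_1$. We have $f(x,i)=\omega_i(x)$ for $i=0,1$, and $f(x,t)=(\omega_0(x),t)\in V$ for $x\in\partial X$. Other boundary components are allowed. The two models are the \emph{ends} of the cobordism.

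Cobordism is an equivalence relation, and isomorphic models are cobordant. Two realizations of the same string are cobordant: glue the cylinders over them along $U$. Thus we can speak of cobordant strings, and homotopic strings are cobordant.

For closed and open strings this is the relation defined in \cite[Sections 5.1 and 12.3]{Tu}. There one asks for two disjoint curves on $\partial M$ homotopic in $M$ or, in the open case, for one curve on $\partial M$ contractible in $M$. To pass to our definition, glue cylinders over the required surfaces to $M$ along regular neighborhoods of these curves.

Each circle of $\partial S_0$ has infinite order in $H_1(M)$. Indeed, a parallel circle in $V$ meets the curve $f(\partial (X\times I))$ exactly once, and this curve bounds in $M$.

\subsection{Sheets}
Let $\tilde M$ be the universal covering of a connected 3-manifold $M$. A \emph{sheet} is a map $(F,\partial F)\to(\tilde M,\partial\tilde M)$ of one of two kinds. Either $F$ is a disc, or $F=\RR\times I$ and the map intertwines the unit translation with a deck transformation of infinite order, called the \emph{period}. Two sheets are \emph{independent} if one of them is a disc or if their periods generate cyclic groups with trivial intersection.

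\begin{lemma}\label{sheets}
The boundaries of two independent sheets have intersection number zero in $\partial \tilde M$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of pairs of points, one on each sheet, with the same image. We claim that $Z$ is compact. This is clear if one sheet is a disc, since sheets are proper maps. Otherwise the images are $\bigcup_i a^iK$ and $\bigcup_j b^jK'$, where $a,b$ are the periods and $K,K'$ are compact. The elements $b^{-j}a^i$ are pairwise distinct, so $a^iK$ meets $b^jK'$ for only finitely many pairs $(i,j)$. This proves the claim.

After a small deformation the sheets are transversal and their interiors lie in $\Int\tilde M$. Then $Z$ is a compact oriented 1-manifold, and the intersection number is the algebraic number of its boundary points.
\end{proof}

The same compactness argument shows that the intersection number of two periodic lines with independent periods is preserved under equivariant homotopies.

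\section{Compressions}

\subsection{Reduced models}\label{reductions}
A \emph{system} on a surface $S$ is a finite family $\C$ of disjoint, non-contractible, pairwise non-isotopic simple closed curves in $\Int S$. Let $W_\C$ be obtained from $S\times I$ by attaching 2-handles along $\C\times 1$. Its boundary consists of $-S$, the annuli $\partial S\times I$, and the surface $S_\C$ obtained by surgery on $\C$. The curves of $\C$ bound disjoint discs in $W_\C$, and cutting along these discs gives $S_\C\times I$. Equivalently, $W_\C$ is obtained from $S_\C\times I$ by attaching 1-handles.

Let $(S,\omega)$ be a model. We say that $\omega$ \emph{compresses along} $\C$ if it is homotopic in $W_\C$ to a map missing these discs. Then $W_\C$ is a cobordism from $(S,\omega)$ to a model $(S',\omega')$, where $S'$ is a union of components of $S_\C$. We consider two kinds of \emph{reductions} of a model.

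(R1) If $\omega$ compresses along a non-empty system, pass to $(S',\omega')$.

(R2) If $\omega$ is contractible on a circle of $X$, and this circle is not already alone on a spherical component of $S$, move it to a new sphere. Discard its former component if that component is left empty.

Reduction (R2) also preserves the cobordism class, as one sees from $S\times I$ with a ball removed. A model is \emph{reduced} if it admits no reduction. This property depends only on the isomorphism class.

\begin{lemma}\label{substring}
A reduction decreases the number $\kappa(S)=g(S)-\#\pi_0(S)$. If the original model realizes a string $\alpha$, then the new model is isomorphic to a realization of a substring of $\alpha$.
\end{lemma}

\begin{proof}
For (R2) both claims are clear: we delete all arrows that meet the given circle.

Under (R1) the genus does not increase and the number of components does not decrease. Suppose that $g(S')=g(S)$. Then all curves of $\C$ are separating and all discarded components of $S_\C$ are spheres. Each side of a non-contractible separating curve has positive genus or contains a circle of $\partial S$. Hence each side gives rise to a component of $S'$, and the number of components increases.

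Let $P$ be a component of $S'$ and set $X_P=(\omega')^{-1}(P)$. Let $\hat W$ be the connected covering of a component of $W_\C$ that corresponds to $\pi_1(P)$. It consists of one copy of $P\times I$ and of copies of the universal coverings of components of $S_\C\times I$, joined by 1-handles in the pattern of a tree. Therefore the preimage $\hat S$ of $S$ is obtained from $P$ by removing some disjoint discs $\Delta_i$ and attaching a planar surface along each $\partial\Delta_i$.

The homotopy from $\omega'$ to $\omega$ lifts to $\hat W$ on $X_P$. Thus $\omega|_{X_P}$ lifts to a generic map $\hat\omega:X_P\to\hat S$. Any compact part of the $i$-th planar surface embeds in $\Delta_i$ by an orientation-preserving embedding fixed on $\partial \Delta_i$. These embeddings turn $\hat\omega$ into a generic map $\omega'':X_P\to P$. Its arrows are those of $\hat\omega$, and so they are arrows of $\alpha$.

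There is a retraction $\rho:\hat W\to P$ which is the projection on $P\times I$ and maps the part attached along $\Delta_i$ into $\Delta_i$. The map $\rho\hat\omega$ is homotopic to $\omega'|_{X_P}$, and it differs from $\omega''$ only inside the discs $\Delta_i$. Hence $\omega''$ is homotopic to $\omega'|_{X_P}$. Doing this for all $P$ proves the lemma.
\end{proof}

Since $\kappa(S)\geq-\#\pi_0(X)$, we obtain the following.

\begin{corol}\label{exist}
Every string is cobordant to one of its substrings that is realized by a reduced model.
\end{corol}

\subsection{Short null loops}
Let $(S,\omega)$ be an end of a cobordism $(M,f)$. We call a loop on $S$ \emph{null} if it is contractible in $M$. Endow $S$ with a Riemannian metric with geodesic boundary, and denote length by $|\cdot|$. Only finitely many free homotopy classes contain loops of length less than a given number, and each class contains a shortest loop. By Section \ref{cobs}, no non-zero multiple of a boundary circle is null. So a shortest loop in a non-trivial null class is a closed geodesic in $\Int S$.

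\begin{lemma}\label{short}
For every $L>0$ there is a system $\C_L$ of null curves, each of length $\leq L$, such that all null loops of length $\leq L$ are contractible in $W_{\C_L}$. Moreover, a shortest non-contractible null loop is simple.
\end{lemma}

\begin{proof}
We choose loops $c_1,c_2,\dots$ inductively. Let $Y_{j-1}$ be the space obtained from $S$ by attaching discs along $c_1,\dots,c_{j-1}$. Let $c_j$ be a shortest null loop that is not contractible in $Y_{j-1}$. We stop when no such loop has length $\leq L$, which happens after finitely many steps. It suffices to show that the $c_j$ are simple and disjoint.

Let $\hat S$ be the preimage of $S$ in $\tilde M$. The null loops are exactly the projections of loops in $\hat S$. We claim:

\smallskip
$(\ast)$ Let a lift of $c_j$ be written as $uv^{-1}$, where $u,v$ are paths of positive length from $p$ to $q$. If $w$ is a path in $\hat S$ from $p$ to $q$ with $|w|\leq\min(|u|,|v|)$, then $w=u$ or $w=v$.
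\smallskip

Indeed, one of the loops $uw^{-1}$, $wv^{-1}$, say the first, projects to a loop that is not contractible in $Y_{j-1}$. Its length is at most $|c_j|$. By minimality it is a closed geodesic of length $|c_j|$. It shares the segment $u$ with the geodesic $uv^{-1}$, so $w=v$.

Applying $(\ast)$ to a constant path $w$, we see that all lifts of the $c_j$ are embedded. Suppose that two such lifts meet and have different images. They are transversal, and they bound discs in $\tilde M$. By Lemma \ref{sheets} they have two common points $p\neq q$. These points cut the two lifts into four arcs. By $(\ast)$, a shortest of these arcs lies on both lifts, which is impossible.

Hence each $c_j$ is a multiple of a simple closed geodesic, and these geodesics are pairwise disjoint or equal. By the loop theorem \cite[Chapter 4]{He}, applied to an annular neighborhood, each of them is itself null. By minimality, $c_j$ is simple. Since $c_j$ is not contractible in $Y_{j-1}$, it is not isotopic to an earlier curve.
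\end{proof}

\subsection{Compressing an end of a cobordism}
We keep the same notation and assume that $\omega$ is piecewise smooth.

\begin{propo}\label{compress}
If $L>2|\omega|$, then $\omega$ compresses along $\C_L$.
\end{propo}

\begin{proof}
We may assume that $\omega$ is the restriction of $f$ to $X\times 0$. Let first $\C$ be any system of null curves. By Dehn's lemma and the usual innermost circle argument, its curves bound disjoint proper discs in $M$. Let $D$ be their union. Perturb $\omega$ and $f$ slightly to make them transversal to $D$.

The boundary of the 1-manifold $f^{-1}(D)$ lies in $X\times0$. So each arc of $f^{-1}(D)$ cuts off a disc from $X\times I$, and this disc meets $X\times 0$ in a segment. Any two of these segments are nested or disjoint. Let $\delta_1,\dots,\delta_k$ be the maximal ones. They are disjoint and cover $\omega^{-1}(\C)$.

The path $\omega|_{\delta_i}$ has both endpoints on one curve $c\in\C$, and it is homotopic in $M$ to a path in the disc bounded by $c$. Since $D$ is two-sided, $\omega$ crosses $c$ in opposite directions at these two points. Let $\varepsilon_i$ be the shorter arc of $c$ joining them. The loop $\lambda_i=(\omega|_{\delta_i})\,\varepsilon_i^{-1}$ is null, and
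\begin{equation}\label{lambda}
|\lambda_i|\leq|\omega|+|c|/2 .
\end{equation}
Replace each $\omega|_{\delta_i}$ by $\varepsilon_i$ and push the result off $c$. This gives a map $\omega^*:X\to S-\C$.

Now take $\C=\C_L$. Then $|\lambda_i|\leq L$, so that all $\lambda_i$ are contractible in $W_{\C_L}$. Hence $\omega$ is homotopic to $\omega^*$ in $W_{\C_L}$.
\end{proof}

\begin{corol}\label{inject}
If a reduced model $(S,\omega)$ is an end of a cobordism $(M,f)$, then every component of $S$ is $\pi_1$-injective in $M$.
\end{corol}

Indeed, otherwise $\C_L$ is non-empty for large $L$.

\section{Cobordism classes of strings}

\subsection{The classification}
The following is our main result. The core $X$ is arbitrary.

\begin{theor}\label{main}
The strings of least rank in the cobordism class of a string $\alpha$ are all homotopic. Their homotopy class $\red(\alpha)$ has the following properties.

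(i) Strings $\alpha$ and $\beta$ are cobordant if and only if $\red(\alpha)=\red(\beta)$.

(ii) The class $\red(\alpha)$ contains a substring of $\alpha$.

(iii) If $X$ is connected, then $\red(\alpha)$ contains all strings of least genus in the cobordism class of $\alpha$.
\end{theor}

We deduce it from the next theorem, which is proved in Section \ref{proofunique}.

\begin{theor}\label{unique}
Cobordant reduced models are isomorphic.
\end{theor}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{unique}, the strings that are cobordant to $\alpha$ and are realized by reduced models lie in one homotopy class $K$. By Corollary \ref{exist}, every string cobordant to $\alpha$ has a substring that lies in $K$ and is cobordant to $\alpha$. For a string of least rank, this substring must be the string itself. This proves the first claim, with $\red(\alpha)=K$, and also (ii). Claim (i) follows because homotopic strings are cobordant.

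If $X$ is connected, then every reduction decreases the genus. So the canonical model of a string of least genus is reduced. This gives (iii).
\end{proof}

\subsection{Reduced curves fill}
Let $(S,\omega)$ be a reduced model such that $\omega(X)\cup \partial S$ is a finite graph. Let $P$ be a non-spherical component of $S$, and let $\Gamma$ be the part of this graph lying in $P$. The surface $P$ is not a disc, since the two ends of an interval lie on different boundary circles.

\begin{lemma}\label{fill}
The preimage of $\Gamma$ in the universal covering of $P$ is connected.
\end{lemma}

\begin{proof}
Any simple closed curve in $P-\Gamma$ bounds a disc in $P$, since otherwise (R1) would apply. Each component of $\Gamma$ contains a non-contractible loop: it contains either a boundary circle or the image of a circle of $X$, and (R2) does not apply. So the disc misses $\Gamma$. Therefore all components of $P-\Gamma$ are open discs, and the lemma follows.
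\end{proof}

\subsection{Proof of Theorem \ref{unique}}\label{proofunique}
Let $(M,f)$ be a cobordism between reduced models $(S_0,\omega_0)$ and $(S_1,\omega_1)$. We may assume that $M$ is connected. By Corollary \ref{inject}, all components of $S_0$ and $S_1$ are $\pi_1$-injective in $M$. Hence a circle of $X$ is contractible in $S_0$ if and only if it is contractible in $S_1$. Such circles lie alone on spheres in both models, and they account for all spherical components. We discard them.

Give each remaining component of $S_0$ and $S_1$ a flat metric if it is a torus. Otherwise give it a hyperbolic metric with convex boundary in which all closed geodesics lie in the interior. Deform $\omega_0$ and $\omega_1$ so that they are geodesic.

Let $P$ be a component of $S_0$ and let $\tilde P$ be a component of its preimage in $\tilde M$. It is a universal covering of $P$. By a \emph{strand} we mean a lift to $\tilde P$ of the restriction of $\omega_0$ to a component of $X$. A strand is a periodic geodesic line or a geodesic segment with ends on $\partial \tilde P$. For every strand $\ell$, the map $f$ lifts to a sheet with bottom side $\ell$. Its top side $\ell^*$ lies in a component $Q(\ell)$ of the preimage of $S_1$. Each line $b$ of $\partial\tilde P$ is joined by a lifted annulus of $V$ to a component $Q(b)$ of the preimage of $S_1$. Clearly $Q(\ell)=Q(b)$ if $\ell$ ends on $b$.

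Suppose that strands $\ell_1,\ell_2$ meet and have different images. Then they cross transversally at exactly one point. If both are lines, then their periods have no common non-trivial power in $\pi_1(P)\subset\pi_1(M)$. So the two sheets are independent. Their vertical sides, if any, are disjoint. Lemma \ref{sheets} gives
\begin{equation}\label{signs}
\ell_1^*\cdot\ell_2^*=\ell_1\cdot\ell_2=\pm1,
\end{equation}
where the intersection numbers refer to the orientations of $S_1$ and $S_0$, respectively. In particular, $Q(\ell_1)=Q(\ell_2)$.

By Lemma \ref{fill}, the union of all strands and boundary lines is connected. It is not a single line, because either $P$ has boundary or $\pi_1(P)$ is not cyclic. Therefore all the $Q(\ell)$ and $Q(b)$ are equal to one surface $Q$.

The assignment $\tilde P\mapsto Q$ commutes with deck transformations. It is inverse to the analogous assignment defined from the other end of the cobordism. Hence $\tilde P$ and $Q$ have the same stabilizer $G\subset\pi_1(M)$. Moreover, $P\mapsto P_1=Q/G$ is a bijection between the components of $S_0$ and $S_1$, and the same components of $X$ are mapped to $P$ and to $P_1$.

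The annuli of $V$ define an equivariant homeomorphism $\partial\tilde P\to\partial Q$. Since $Q$ is contractible, it extends to an equivariant map $\tilde P\to Q$. The latter covers a homotopy equivalence $P\to P_1$ which is a homeomorphism on the boundary. Such a map is homotopic, relative to the boundary, to a homeomorphism $h$, see \cite[Theorem 13.1]{He}. The equivariant lift $\tilde h$ sends each strand $\ell$ to a path with the same endpoints, or with the same period, as $\ell^*$. Hence $h\omega_0$ is homotopic to $\omega_1$ on the components of $X$ in question.

It remains to check that $h$ preserves orientation. If $\partial P\neq\emptyset$, this can be read off on the boundary. If $P$ is closed, pick two crossing strands $\ell_1,\ell_2$. Then
$$\ell_1^*\cdot\ell_2^*=\tilde h\ell_1\cdot\tilde h\ell_2=\deg(h)\,\ell_1\cdot\ell_2,$$
and Formula \ref{signs} gives $\deg (h)=1$. \qed

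\section{Algorithms}

\subsection{A bound on compressions}
Let $\alpha$ be a string of rank $m$ whose core has $r$ components, and set $n=m+r$. Let $(S,\omega)$ be its canonical model. Call a system on $S$ \emph{small} if it misses the double points of $\omega$ and meets $\omega$ transversally in at most $100n^2$ points.

\begin{propo}\label{small}
(i) If $(S,\omega)$ admits a reduction (R1) and no reduction (R2), then $\omega$ compresses along a non-empty small system.

(ii) If $\alpha$ is closed and slice, then $\omega$ is contractible in $W_\C$ for a small system $\C$.
\end{propo}

\begin{proof}
Build a neighborhood of $\omega(X)$ out of Euclidean unit squares, one for each double point and one for each edge, with $\omega$ running along midlines. Extend this metric to $S$ so that the boundary circles are geodesics of length 2. Then $|\omega|\leq 4m+r$ and $|\partial S|\leq 4r$. Set
$$L=2|\omega|+|\partial S|+1\leq 8n.$$

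A system has at most $3g(S)+2\#\pi_0(\partial S)$ curves. Since $2g(S)\leq n$, this number is less than $6n$. So a system $\C$ whose curves have length $\leq L$ has total length $|\C|\leq48n^2$. For $|t|<1/2$, let $\omega_t$ be the curve parallel to $\omega$ at signed distance $t$. It is ambient isotopic to $\omega$. The coarea formula gives $\int\#(\C\cap\omega_t)\,dt\leq2|\C|$. Hence $\C$ is isotopic to a small system. It therefore suffices to find systems whose curves have length $\leq L$.

For (ii), apply Lemma \ref{short} to a cobordism in which $\omega$ is contractible.

For (i), let $\omega$ compress along a non-empty system $\C_0$, and take $M=W_{\C_0}$. If $\C_L$ is non-empty, we are done by Proposition \ref{compress}. Otherwise let $c$ be a shortest non-contractible null loop. It is simple and $|c|>L$. Apply the construction in the proof of Proposition \ref{compress} to $\C=\{c\}$. Formula \ref{lambda} gives $|\lambda_i|<|c|$, so that all $\lambda_i$ are contractible in $S$. Thus $\omega^*$ is homotopic to $\omega$ in $S$. The arc $\varepsilon_i$ is no longer than the homotopic path $\omega|_{\delta_i}$, since otherwise we could shorten $c$. We can therefore take $\omega^*$ generic, disjoint from $c$, and of length less than $|\omega|+1/4$.

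Let $U$ be a thin regular neighborhood of $\omega^*(X)\cup\partial S$. The circles of $\partial U-\partial S$ have total length less than $L$. Let $R$ be the component of $S-\Int U$ containing $c$. Suppose that all circles of $\partial R$ are contractible. Then they bound discs outside $R$, since $c$ is not contractible. So the component of $S$ containing $R$ is closed and non-spherical, and $\omega$ is contractible on the circles mapped to it. Then (R2) applies, contrary to assumption. Hence some circle of $\partial R$ is non-contractible. It misses $\omega^*$, so $\omega$ compresses along it.
\end{proof}

\subsection{Decision problems}
We use the following known theorem, see \cite{HS}, \cite{Cah}, \cite{Fr}, and \cite[Theorem 3.1]{Che}. A closed string can be brought to the least rank in its homotopy class by moves that do not increase the rank, and two homotopic closed strings of least rank are related by moves of the third kind. In particular, homotopy of closed strings is decidable.

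\begin{theor}\label{algo}
(i) There is an algorithm which, given a string $\alpha$ with any core, finds a string in $\red(\alpha)$.

(ii) Cobordism of closed strings and cobordism of open strings are decidable.

(iii) Sliceness of closed or open strings is in NP.
\end{theor}

\begin{proof}
In a canonical model the components of $S-\omega(X)$ are simply connected. So a system transversal to $\omega$ is determined up to isotopy by the number of its points on each edge of $\omega$ and by the way these points are paired in the complementary regions. Thus the small systems can be listed, and each has a description of polynomial size.

For a given $\C$ we can decide whether $\omega$ compresses along $\C$. Indeed, the components of $W_\C$ have the fundamental groups of graphs of surface groups with trivial edge groups. Cancel two consecutive crossings of $\omega$ with $\C$ whenever $\omega$ returns to the same side of the same disc along a path contractible in $S_\C$. By the normal form theorem, $\omega$ compresses if and only if all crossings can be cancelled in this way. This procedure uses only the word problem in surface groups, and it produces $\omega'$. The word problem also decides whether (R2) applies.

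Now start with the canonical model of $\alpha$. Apply (R2) if possible, and otherwise apply (R1) along a non-empty small system if possible. Pass to the canonical model of the new string and repeat. The number $\kappa$ decreases at each step. By Proposition \ref{small}, the process stops at a reduced model. This proves (i).

For closed strings, (ii) follows from (i), Theorem \ref{main}, and the decidability of homotopy. By \cite[Section 12.3]{Tu}, cobordism and sliceness of open strings amount to sliceness of explicit closed strings. This completes (ii).

For (iii), the certificate is the system of Proposition \ref{small}(ii). Contractibility of $\omega$ in $W_\C$ implies sliceness. It means that $\omega$ lies in the normal closure of the disjoint simple curves of $\C$, and this can be checked in polynomial time \cite{CLMP}.
\end{proof}

\section{The group of open strings}

\subsection{Prime models}
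In this section $X=I$. The surface of a model $\mu=(S,\omega)$ is then connected and has an initial boundary circle and a terminal one. The \emph{product} $\mu\nu$ is obtained by gluing the terminal circle of $\mu$ to the initial circle of $\nu$ and concatenating the paths. Set $\mu'=(-S,\omega^{-1})$. We write equality for isomorphism of models.

The models form a monoid, and the genus is additive. The unit is the annulus, which is the only model of genus 0. Passing to cobordism classes gives the group $\OO$ of \cite[Section 12.3]{Tu}, in which $\mu'$ is inverse to $\mu$. The factors of a reduced model are reduced, since a compression of a factor is a compression of the product.

A model is \emph{prime} if it has positive genus and is not a product of two models of positive genus. Let $\PP$ be the set of isomorphism classes of prime reduced models.

\begin{theor}\label{free}
The set $\PP$ is countably infinite, and the involution $\pi\mapsto\pi'$ has no fixed points in $\PP$. The group $\OO$ is free, and a basis is obtained by choosing one element in each pair $\{\pi,\pi'\}\subset\PP$. The reduced models are exactly the products $\pi_1\cdots\pi_k$ with $k\geq0$, $\pi_i\in\PP$, and $\pi_{i+1}\neq\pi_i'$ for all $i$.
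\end{theor}

The proof is given in Section \ref{prooffree} after three lemmas.

\subsection{Triples}\label{triples}
Let $\mu=(S,\omega)$ be a model. Fix a lift $\tilde\omega$ of $\omega$ to the universal covering $\tilde S$, and let $G$ be the deck group. Let $x,y\in G$ generate the stabilizers of the boundary lines containing the initial and the terminal point of $\tilde\omega$. We choose these generators so that the corresponding boundary loops meet $\omega$ positively. Then $x$ and $y$ are homologous in $S$. We call $(G,x,y)$ the \emph{triple} of $\mu$. The triple of $\mu'$ is $(G,y,x)$.

The triple determines the model up to isomorphism. Indeed, an isomorphism of triples is induced by an equivariant map of universal coverings which matches the endpoints of the lifted paths and is an orientation-preserving homeomorphism on the boundary. As in Section \ref{proofunique}, this map yields an isomorphism of models.

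Suppose that $\mu$ is reduced and has positive genus. We endow $S$ with a hyperbolic metric with geodesic boundary and take $\omega$ geodesic. Call $g\in G-\{1\}$ a \emph{crossing element} if $g\tilde\omega$ meets $\tilde\omega$. This is equivalent to $g\tilde\omega\cdot\tilde\omega=\pm1$, so it depends only on the homotopy class of $\omega$. There are finitely many crossing elements. By Lemma \ref{fill},
\begin{equation}\label{gen}
G \text{ is generated by $x$, $y$, and the crossing elements.}
\end{equation}

\begin{lemma}\label{factor}
Every reduced model is a product of elements of $\PP$ in a unique way.
\end{lemma}

\begin{proof}
Call a simple closed geodesic in $\Int S$ \emph{splitting} if it separates $S$ and meets $\omega$ exactly once. Geodesics minimize intersections. So the factorizations of $\mu$ into models of positive genus correspond to the families of disjoint splitting geodesics, and the factorizations into primes correspond to the maximal families. It suffices to show that distinct splitting geodesics $c,d$ are disjoint.

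Suppose that they meet. Perturb $\omega$ off $c\cap d$. Since $c$ separates, it cuts $d$ into at least two arcs, and one of them misses $\omega$. One of the two arcs of $c$ with the same endpoints also misses $\omega$. These two arcs form a simple closed curve disjoint from $\omega$. It is contractible because $\mu$ is reduced. But two geodesics cannot form a bigon.
\end{proof}

\begin{lemma}\label{notorsion}
If $\mu$ is reduced and has positive genus, then $\mu\neq\mu'$.
\end{lemma}

\begin{proof}
Otherwise there is an orientation-reversing homeomorphism $h$ of $S$ such that $h\omega$ is homotopic to $\omega^{-1}$. The lift of $h^2$ fixing the endpoints of $\tilde\omega$ induces an automorphism of $G$ which fixes $x,y$ and permutes the crossing elements. By \ref{gen}, this automorphism has finite order. Hence $h$ has finite order up to isotopy, where isotopies may move the boundary.

By the Nielsen realization theorem \cite{Ke}, we may assume that $h$ is an isometry of a hyperbolic metric with geodesic boundary. Sliding the endpoints of $\omega$, we may assume that $\omega$ is the geodesic orthogonal to the boundary in its class. Then $h\omega(t)=\omega(1-t)$. The isometry $h^2$ preserves orientation and fixes $\omega$ pointwise, so it is the identity.

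Identify each $p\in\partial S$ with $h(p)$. This gives a closed oriented surface $\Sigma$ with an orientation-reversing involution $h$. The path $\omega$ becomes a loop representing the closure of $\mu$. The quotient of $\Sigma\times[-1,1]$ by the involution $(p,t)\mapsto(h(p),-t)$ is an oriented 3-manifold bounded by $\Sigma$. In this manifold, $\omega$ is homotopic to the image of $\omega\times0$, which runs along a path and then back. So $\mu$ is slice. By Theorem \ref{unique} it is the annulus, a contradiction.
\end{proof}

\subsection{Cancellation}
The next lemma is the key step. Indices are taken modulo 3.

\begin{lemma}\label{tripod}
Let $\mu_1,\mu_2,\mu_3$ be reduced models whose product is slice. Then there are models $a_1,a_2,a_3$ such that $\mu_i=a_i\,a_{i+1}'$ for all $i$.
\end{lemma}

\begin{proof}
Let $\mu_i=(S_i,\omega_i)$. Join $S_1,S_2,S_3$ cyclically by three annuli, and join the paths $\omega_i$ across these annuli into a loop $\gamma$. The resulting closed surface lies in the boundary of a connected 3-manifold $M$ in which $\gamma$ is contractible. This manifold is a cobordism between $\mu_i$ and $(\mu_{i+1}\mu_{i+2})'$. By Corollary \ref{inject}, each $S_i$ is $\pi_1$-injective in $M$.

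Lift $\gamma$ to a loop $\tilde\gamma$ in $\tilde M$. Let $\tilde\omega_i\subset \tilde\gamma$ be the lift of $\omega_i$. Let $\tilde S_i$ be the component of the preimage of $S_i$ containing $\tilde\omega_i$, and let $G_i\subset\pi_1(M)$ be its stabilizer. The triple of $\mu_i$ is $(G_i,x_i,x_{i+1})$, where $x_i$ corresponds to the annulus between $S_{i-1}$ and $S_i$. Set
$$A_i=G_{i-1}\cap G_i,\qquad K=G_1\cap G_2\cap G_3=A_i\cap A_{i+1}.$$
We shall prove the following claim for each $i$.

\smallskip
$(\ast\ast)$ The group $K$ is infinite cyclic. It has a generator $z$ homologous to $x_i$ in $S_i$, and $\mu_i$ is the product of two models with triples $(A_i,x_i,z)$ and $(A_{i+1},z,x_{i+1})$.
\smallskip

This implies the lemma. Indeed, $x_1,x_2,x_3$ have the same image in $H_1(M)$, and this image has infinite order by Section \ref{cobs}. So $z$ does not depend on $i$, and we can take for $a_i$ the model with triple $(A_i,x_i,z)$.

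By symmetry we may take $i=1$. Write $A=A_1\ni x_1$ and $B=A_2\ni x_2$. If $S_1$ is an annulus, then $A=B=G_1$ and the claim is clear. Otherwise choose a hyperbolic metric on $S_1$ as in Section \ref{triples}.

\emph{Step 1: $A$ and $B$ generate $G_1$.} Let $g\in G_1$ be a crossing element. The loops $\tilde\gamma$ and $g\tilde\gamma$ bound discs in $\tilde M$, and they cross exactly once in $\tilde S_1$. By Lemma \ref{sheets} they meet elsewhere. Their segments in the lifted annuli are disjoint, so they meet in $\tilde S_2$ or in $\tilde S_3$. Hence $g\in G_2$ or $g\in G_3$, that is, $g\in A\cup B$. Now apply \ref{gen}.

\emph{Step 2: $A$ and $B$ are carried by disjoint subsurfaces.} Suppose that $a\in G_1-\{1\}$ preserves a component $Q$ of the preimage of $S_2\cup S_3$. Since $\tilde M$ is simply connected, there is a sheet with period $a$ bounded by the axis of $a$ in $\tilde S_1$ and by a line in $Q$. Suppose that $b\in G_1-\{1\}$ preserves a different such component. If the axes of $a$ and $b$ crossed, then the two sheets would be independent and their boundaries would meet exactly once. This contradicts Lemma \ref{sheets}.

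The groups $hAh^{-1}$ with $h\in G_1/A$ and $hBh^{-1}$ with $h\in G_1/B$ preserve the pairwise distinct components $h\tilde S_3$ and $h\tilde S_2$. So axes belonging to two different members of this family never cross. For a non-cyclic subgroup of $G_1$, the limit set is perfect, and the pairs of endpoints of axes are dense among the pairs of limit points. If the convex hulls of two perfect subsets of the circle have a common interior point, then a pair of points of one subset separates a pair of points of the other. Therefore the convex hulls of the limit sets of the non-cyclic members of our family have pairwise disjoint interiors.

Thus, if $A$ is not cyclic, the interior of its convex core embeds in $S_1$. It has finite area, so it is the interior of a compact surface with geodesic boundary. The initial circle of $S_1$ is one of its boundary circles, because $x_1\in A$. If $A$ is cyclic, then $A=\langle x_1\rangle$, and we use a collar of the initial circle instead. The same applies to $B$ and the terminal circle. After a slight shrinking we obtain disjoint connected $\pi_1$-injective subsurfaces $S_A,S_B\subset S_1$. They contain the initial and the terminal circle, respectively, and their fundamental groups are conjugate to $A$ and $B$. No complementary component is a disc.

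By Step 1, the homology of $S_1$ is generated by the homology of $S_A$ and $S_B$. So every simple closed curve disjoint from $\Int S_A\cup \Int S_B$ separates $S_1$. It follows that each complementary component is planar and shares at most one circle with $S_A$ and at most one with $S_B$. Hence it is an annulus joining $S_A$ to $S_B$, and there is exactly one such annulus. Let $c$ be its core.

\emph{Step 3: $\omega_1$ meets $c$ once.} If $A$ is cyclic, then $B=G_1$ and $(\ast\ast)$ holds with $z=x_1$. The case of cyclic $B$ is similar. Otherwise take $c$ geodesic, and let $T$ be the tree dual to the lifts of $c$ in $\tilde S_1$. The groups $A$ and $B$ are the stabilizers of the vertices $v_A$ and $v_B$ corresponding to the regions where $\tilde\omega_1$ begins and ends. The distance $d$ between these vertices is odd.

Suppose that $d\geq3$. Pick an edge $e$ of the segment $[v_A,v_B]$ that contains neither endpoint. It splits $T$ into subtrees $T_A\ni v_A$ and $T_B\ni v_B$. No non-trivial element of $G_1$ preserves two distinct lifts of $c$. Hence each element of $A-\{1\}$ moves $e$ and therefore maps $T_B$ into $T_A$. Likewise each element of $B-\{1\}$ maps $T_A$ into $T_B$. By the ping-pong lemma and Step 1, we have $G_1=A*B$. But the free groups $A$ and $B$ have ranks $2g(S_A)+1$ and $2g(S_B)+1$, whose sum is $2g(S_1)+2$, whereas $G_1$ has rank $2g(S_1)+1$.

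Thus $d=1$. So $\omega_1$ meets $c$ once, and $K=A\cap B$ is the stabilizer of the lift of $c$ crossed by $\tilde\omega_1$. Cutting $S_1$ along $c$ gives $(\ast\ast)$.
\end{proof}

\subsection{Proof of Theorem \ref{free}}\label{prooffree}
By Lemma \ref{notorsion}, the involution has no fixed points. By Lemma \ref{factor}, a reduced model is uniquely a product $\pi_1\cdots\pi_k$ of elements of $\PP$. Here $\pi_{i+1}\neq\pi_i'$, because $\pi_i\pi_i'$ is slice of positive genus and so is not reduced.

Conversely, we prove by induction on $k$ that such a product is reduced. This is clear for $k\leq1$. For $k\geq2$ set $\mu_1=\pi_1\cdots\pi_{k-1}$ and $\mu_2=\pi_k$. Let $\mu_3$ be a reduced model cobordant to $(\mu_1\mu_2)'$. Lemma \ref{tripod} gives
$$\mu_1=a_1a_2',\qquad\pi_k=a_2a_3',\qquad\mu_3=a_3a_1'.$$
If $a_2$ had positive genus, then $a_2=\pi_k$ by primality, and Lemma \ref{factor} would give $\pi_{k-1}=\pi_k'$. So $a_2$ is the unit, and $\mu_1\mu_2=a_1a_3'=\mu_3'$ is reduced.

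By Corollary \ref{exist} and Theorem \ref{unique}, each element of $\OO$ is represented by exactly one reduced model. Hence it is represented by exactly one reduced word in the proposed basis, and $\OO$ is free on this basis.

The set $\PP$ is countable since there are countably many strings. The polynomial $u$ of the closure defines a homomorphism $\OO\to\ZZ[t]$, see \cite[Section 12.3]{Tu}. Its image contains $u(\alpha_{1,p})=t^p-pt$ for all $p\geq2$, where $\alpha_{1,p}$ is the closed string of \cite[Section 3.3]{Tu}. So $\PP$ is infinite. \qed

\subsection{Applications}
(1) For each $p\geq2$ pick an open string $\mu_p$ with closure $\alpha_{1,p}$. Any $k$ of these strings generate a free subgroup of $\OO$ that maps onto $\ZZ^k$. This subgroup has rank $k$, so the $k$ strings form a basis of it. In particular, $\mu_2\mu_3$ is not cobordant to $\mu_3\mu_2$.

(2) A concordance of knots in $M\times I$ projects to a cobordism of curves in $M$. So forgetting over- and undercrossings defines an epimorphism from the concordance group of long virtual knots onto $\OO$. It splits because $\OO$ is free. This strengthens the non-commutativity theorem of \cite{Chr}.

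\section{Slice strings versus ribbon strings}

\subsection{Slicing without births}
Consider strings whose core is a union of circles. A \emph{saddle} cuts the core at two points that are not endpoints of arrows and reconnects the four ends in the other way compatible with the orientation. For slice movies of strings, see \cite[Section 5]{Che}.

\begin{theor}\label{nobirths}
A closed string is slice if and only if, for some $k\geq0$, it can be transformed by homotopy moves and $k$ saddles into the string with $k+1$ circles and no arrows.
\end{theor}

\begin{proof}
Such a sequence of moves traces out a map of a surface into a 3-manifold, cf. \cite{CKS}. Cap off the last $k+1$ circles. The resulting surface is connected and has Euler characteristic 1, so it is a disc. Hence the string is slice.

Conversely, let $(S,\omega)$ realize a slice string. By Lemma \ref{short}, $\omega$ extends to a map $f:D^2\to W_\C$ for some system $\C$. Make $f$ transversal to the discs bounded by $\C$. Remove the closed components of their preimage by redefining $f$ on innermost discs. What remains is a family of $k$ arcs cutting $D^2$ into $k+1$ pieces.

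At the two ends of each arc, $\omega$ crosses one curve $c\in\C$ in opposite directions. Push a finger of $\omega$ along $c$ from the first of these points to the second, and perform a saddle there. This replaces the two crossings with two parallel copies of an arc of $c$, one on each side of $c$. Doing this for all $k$ arcs, we obtain $k+1$ closed curves in $S-\C\subset S_\C$.

In $W_\C$ cut along the discs, that is, in $S_\C\times I$, these curves are homotopic to the images of the boundaries of the $k+1$ pieces. So they are contractible in $S_\C$. Their string is therefore homotopic to the string without arrows.
\end{proof}

\subsection{Stable ribbonness}
Following \cite{Tu}, call a closed or open string \emph{ribbon} if its core has an orientation-reversing involution $j$ such that $(j(b),j(a))$ is an arrow whenever $(a,b)$ is. Ribbon strings are slice \cite[Sections 5.2 and 12.3]{Tu}. A \emph{product} of two closed strings is obtained by cutting each core at a point and joining the two resulting intervals into a circle.

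\begin{theor}\label{stably}
There is a slice closed string of rank $6$ such that none of its products with ribbon strings is homotopic to a ribbon string. The same holds for open strings.
\end{theor}

\begin{proof}
We recall the polynomial $u$. For an arrow $e=(a,b)$ of a closed string $\alpha$, let $n(e)$ be the number of tails minus the number of heads in the interior of the positive arc $ab$. Then $u(\alpha)=\sum_{n(e)\neq0}\sign (n(e))\,t^{|n(e)|}$. This polynomial is a cobordism invariant, it is additive under products, and it changes sign when the core and all arrows are reversed \cite[Sections 3.4 and 5.1]{Tu}.

Let $\alpha^1_e$ and $\alpha^2_e$ be the substrings formed by the arrows lying inside the arcs $ab$ and $ba$, respectively. In analogy with the cobracket of \cite[Section 9.2]{Tu}, set
$$\varphi(\alpha)=\sum_e\bigl(u(\alpha^1_e)-u(\alpha^2_e)\bigr).$$
Consider a homotopy move on $\alpha$. For an arrow $e$ not involved in the move, $\alpha^1_e$ and $\alpha^2_e$ change at most by homotopy. The same is true for each of the three arrows of a third move. The two arrows of a second move make opposite contributions to $\varphi$. The arrow of a first move contributes $\pm u(\alpha)$. Hence $\varphi$ is a homotopy invariant of strings with $u=0$.

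If $u(\alpha)=u(\beta)=0$, then the additivity of $u$ shows that $\varphi$ takes the value $\varphi(\alpha)+\varphi(\beta)$ on any product of $\alpha$ and $\beta$. Reversing the core and all arrows changes the sign of $\varphi$. So $\varphi$ vanishes on ribbon strings. It remains to find a slice string with $\varphi\neq0$.

Mark points $1,\dots,12$ in this order on a circle. Let $\alpha$ have the arrows
$$e_1=(1,6),\ \ e_2=(7,4),\ \ e_3=(5,10),\ \ e_4=(11,8),\ \ e_5=(2,9),\ \ e_6=(12,3).$$
Two saddles close up the segments $[1,4]$, $[5,8]$, $[9,12]$ into three circles. After that, each of the pairs $\{e_1,e_2\}$, $\{e_3,e_4\}$, $\{e_5,e_6\}$ can be removed by a second move. So $\alpha$ is slice.

All the strings $\alpha^1_e,\alpha^2_e$ have rank $\leq1$ except the following three.
$$\begin{array}{c|c|c|c}
\text{string}&\text{arrows}&\text{values of $n$ in this string}&u\\ \hline
\alpha^1_{e_2}&e_4,e_5,e_6&1,\,-2,\,1&2t-t^2\\
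\alpha^1_{e_4}&e_1,e_2,e_6&-2,\,1,\,1&2t-t^2\\
\alpha^2_{e_6}&e_2,e_3,e_4&-1,\,0,\,1&0
\end{array}$$
Hence $\varphi(\alpha)=4t-2t^2\neq0$. For open strings, cut $\alpha$ at any point and note that the closure of a ribbon open string is ribbon.
\end{proof}

\section{Questions}

1. Is the slice genus of \cite[Section 5.3]{Tu} computable? By Theorem \ref{main} it depends only on $\red(\alpha)$, and Theorem \ref{algo} decides whether it is zero. Our arguments go no further, since a curve can bound a surface of positive genus in a 3-manifold with incompressible boundary.

2. Can sliceness be decided in polynomial time?

3. Is there a criterion, stated directly in terms of arrows, for a string to have the least rank in its cobordism class?

\end{document}
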